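\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Separating edges by subdivisions of \(K_4\):\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botler and Naia proved that every graph on \(n\) vertices contains a family of at most \(82n\) edges and subdivisions of \(K_4\) such that, for any distinct edges \(e\) and \(f\), some member contains \(e\) and avoids \(f\). We give a short proof of this theorem that uses no outside results. The idea is to split the graph into distance layers first, after which a single construction produces all the subdivisions. Combined with known covering theorems, the same proof lowers the bound to \(34n\), and lowers the corresponding bound for edges and cycles from \(41n\) to \(28n\).
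\end{abstract}

All graphs in this note are finite and simple. Let \(\mathcal F\) be a family of subgraphs of a graph \(G\), each of them a single edge or a subdivision of a fixed graph \(J\). We call \(\mathcal F\) a \emph{\(J\)-cover} of \(G\) if each edge of \(G\) lies in some member. We call it a \emph{\(J\)-separating system} of \(G\) if, for each ordered pair \((e,f)\) of distinct edges of \(G\), some member \emph{separates} \(e\) from \(f\), that is, contains \(e\) and avoids \(f\).

The case \(J=K_2\), in which the members are paths, goes back to a question of Katona. Linear bounds were conjectured in~\cite{BCMP,FKKLN}, and Letzter~\cite{Letzter} proved the bound \(\mathrm O(n\log^\star n)\) for graphs of order \(n\). Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} then showed that \(19n\) paths suffice. This has since been reduced to \(10n\) by Liu, Xu and Yang~\cite{LXY} and to \(7.75n\) by Cranston, Noyman and Yu~\cite{CNY}. Botler and Naia~\cite{BN} obtained the bound \(41n\) for \(J=K_3\) and, as their main result, the following.

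\begin{theorem}[\cite{BN}]\label{thm:main}
Every graph of order \(n\) has a \(K_4\)-separating system with at most \(82n\) members.
\end{theorem}

They also conjectured a linear bound for every \(J\), which was established by Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{KPSTT}. That proof takes the \(K_3\) result of~\cite{BN} as an input, together with Tutte decompositions and a theorem on clique subdivisions, and it gives a larger constant for \(K_4\).

We give a short, self-contained proof of Theorem~\ref{thm:main} (see Section~\ref{sec:K4}). If one also allows the two covering theorems quoted in~\cite{BN}, the argument yields better constants (see Sections~\ref{sec:K4} and~\ref{sec:cycles}).

\begin{theorem}\label{thm:better}
Every graph of order \(n\) has a \(K_4\)-separating system with at most \(34n\) members, and a \(K_3\)-separating system with at most \(28n\) members.
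\end{theorem}

\medskip\noindent
\textbf{Nested chords versus crossing chords.}
In~\cite{BBDNS}, rotations reduce the problem to separating the chords \(v_iv_j\) of a path. These are grouped by the values of \(i+j\) and of \(i+2j\). Each group is nested, so one path zigzags through all of it. However, a cycle with nested chords is outerplanar and contains no subdivision of \(K_4\). Botler and Naia work instead with \(j-i\) and \(j-2i\). They cut each group into four matchings, by slicing into intervals and correcting parities, and build subdivisions through a case analysis of how the chords cross.

We return to nested chords and find the fourth branch vertex \emph{outside} the cycle. If the cycle lies in two consecutive distance layers, then the earlier layers form a connected graph that supplies this vertex. The slicing, the parity conditions and the case analysis all disappear.

Using earlier layers in this way is a classical device for finding clique minors, going back to Wagner~\cite{Wagner}; our contribution is to bring it to separation, through Lemmas~\ref{lem:pieces} and~\ref{lem:ladder}. The repeated deletion of P\'osa sets, the two sums, the zigzag, and the remark that one of the sums already yields a cover come from~\cite{BBDNS}. Reducing \(i+j\) modulo the number of vertices appears in~\cite{LXY}.

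\medskip\noindent
\textbf{P\'osa rotations.}
For a vertex set \(S\) in a graph \(F\), let \(N_F(S)\) consist of the vertices outside \(S\) that have a neighbor in \(S\). We need P\'osa's lemma~\cite{Posa} (see also~\cite{BBDK}), with the path closed into a cycle as in~\cite{BN}. We include the standard proof.

\begin{lemma}\label{lem:posa}
Every nonempty graph \(F\) of minimum degree at least \(2\) has a nonempty vertex set \(S\) with \(|N_F(S)|\le 2|S|\) and a cycle that contains \(S\cup N_F(S)\).
\end{lemma}

\begin{proof}
If \(Q=v\cdots u\) is a longest path and \(y\) is adjacent to \(u\), then \(y\) lies on \(Q\). Writing \(y^+\) for its successor, the \emph{rotation} \(Q-yy^++yu\) is a path from \(v\) to \(y^+\) on the same vertices (it equals \(Q\) if \(y^+=u\)). Fix a longest path \(P\), with first vertex \(v\). Call a path \emph{derived} if it arises from \(P\) by zero or more rotations, and let \(S\) be the set of last vertices of derived paths. Then \(v\notin S\). Both edges involved in a rotation meet \(S\), so
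\begin{equation}\label{eq:same}
Q-S=P-S\qquad\text{for every derived path }Q.
\end{equation}

Let \(y\in N_F(S)\), and take a derived path \(Q\) that ends at a neighbor of \(y\). The successor of \(y\) on \(Q\) is in \(S\). Since \(y\) has the same degree in \(P\) as in \(Q\), it follows from~\eqref{eq:same} that \(y\) is also next to a vertex of \(S\) on \(P\). Hence \(|N_F(S)|\le 2|S|\).

Now let \(w\) be the predecessor on \(P\) of the first vertex of \(S\). Then \(w\in N_F(S)\) and, by the last paragraph, no vertex before \(w\) is in \(S\cup N_F(S)\). Take a derived path \(Q\) that ends at a neighbor \(u\) of \(w\). By~\eqref{eq:same}, \(Q\) begins with \(P[v,w]\), so \(Q[w,u]\) contains \(S\cup N_F(S)\). In particular it contains \(u\) and two neighbors of \(u\), and \(Q[w,u]+uw\) is the required cycle.
\end{proof}

\section{\(K_4\)-separating systems}\label{sec:K4}

The proof has three steps. We split the graph into pieces, each formed by chords of a suitable cycle. We then show that any set of parallel chords lies in one subdivision of \(K_4\). Finally, we partition each piece into sets of parallel chords in two ways.

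A \emph{hub} for a cycle \(C\) of \(G\) is a connected subgraph \(X\) of \(G-V(C)\) such that every edge of \(C\) has an end with a neighbor in \(X\).

\begin{lemma}\label{lem:pieces}
The edges of a graph \(G\) of order \(n\) can be partitioned into a set \(R\) of at most \(4n\) edges and subgraphs, called \emph{pieces}, whose orders sum to at most \(6n\), so that each piece consists of vertices and chords of a cycle that has a hub in \(G\).
\end{lemma}

\begin{proof}
We may assume that \(G\) is connected. Let \(L_i\) be the set of vertices at distance \(i\) from a fixed vertex. Let \(G_i\) be the graph obtained from \(G[L_i\cup L_{i+1}]\) by removing the edges inside \(L_{i+1}\). The graphs \(G_0,G_1,\dots\) partition \(E(G)\), and their orders sum to at most \(2n\). The graph \(G_0\) is a star. For \(i\ge1\), every edge of \(G_i\) meets \(L_i\), so \(G[L_0\cup\dots\cup L_{i-1}]\) is a hub for every cycle of \(G_i\).

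For each \(i\), start with \(F=G_i\) and repeat the following until \(F\) has no vertices. If some vertex has degree at most \(1\) in \(F\), delete it and put its edge, if any, in \(R\). Otherwise take a set \(S\) and a cycle \(C\) from Lemma~\ref{lem:posa}, and put in \(R\) the at most \(2|S|\) edges of \(C\) that meet \(S\). The other edges of \(F\) that meet \(S\) are chords of \(C\). Let them form a piece on the at most \(3|S|\) vertices of \(S\cup N_F(S)\), and delete \(S\) from \(F\).

There are at most \(2n\) vertex deletions in all, and each accounts for at most two edges of \(R\) and three vertices of a piece.
\end{proof}

A \emph{ladder} of a cycle \(C\) is a set of chords \(a_1b_1,\dots,a_tb_t\) whose ends are distinct and occur on \(C\) in the cyclic order \(a_1,\dots,a_t,b_t,\dots,b_1\).

\begin{lemma}\label{lem:ladder}
Let \(C\) be a cycle of \(G\) with a hub \(X\), and let \(M\) be a ladder of \(C\) with \(t\ge2\) chords. Then some subdivision of \(K_4\) in \(G\) contains \(M\) and no other chord of \(C\).
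\end{lemma}

\begin{proof}
Call a vertex of \(C\) \emph{good} if it has a neighbor in \(X\); thus every edge of \(C\) has a good end. The ends of the chords in \(M\) cut \(C\) into arcs \(A_r\) from \(a_r\) to \(a_{r+1}\) and \(B_r\) from \(b_r\) to \(b_{r+1}\), for \(1\le r<t\), and two \emph{end arcs}. Each end arc has an interior vertex, because \(a_1b_1\) and \(a_tb_t\) are chords.

The zigzag \(M\cup B_1\cup A_2\cup B_3\cup\cdots\) is a path from \(a_1\) to \(a_t\) or \(b_t\). At each end that is not good, prolong it by one edge into the end arc. This gives a path \(Z\) with good ends \(x\) and \(y\), where \(x\) is the end on the side of \(a_1\). Choose a good vertex \(z\) on \(B_1\) (see Figure~\ref{fig:ladder}).

Attach \(x\), \(y\) and \(z\) as leaves to a spanning tree of \(X\). The smallest subtree \(Y\) containing these three leaves consists of three paths leaving a vertex \(c\) of \(X\). Now \(Z\cup A_1\cup Y\) consists of the cycle formed by \(a_1b_1\), \(B_1\), \(b_2a_2\) and \(A_1\), together with three paths from \(c\) to this cycle: one to \(a_1\) through \(x\), one to \(a_2\) through \(y\), and one to \(z\). These paths share only \(c\), and each meets the cycle only in its last vertex. So \(Z\cup A_1\cup Y\) is a subdivision of \(K_4\). It contains \(M\), and each of its other edges lies on \(C\) or meets \(X\).
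\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \foreach \r in {1,2,3,4}{
    \coordinate (a\r) at (2*\r,1.6);
    \coordinate (b\r) at (2*\r,0);
  }
  \coordinate (x) at (0.9,0.8);
  \coordinate (y) at (9.1,0.8);
  \coordinate (z) at (3,0);
  \coordinate (c) at (5,-1.6);
  \fill[gray!20] (5,-1.5) ellipse (3.9 and 0.6);
  \node at (9.3,-1.6) {\(X\)};
  \draw[gray] (x)--(a1)--(a4)--(y)--(b4)--(b1)--cycle;
  \draw[line width=2pt,line join=round]
    (x)--(a1)--(b1)--(b2)--(a2)--(a3)--(b3)--(b4)--(a4)--(y);
  \draw[red,dashed,line width=2pt] (a1)--(a2);
  \node[above] at (3,1.6) {\(A_1\)};
  \draw[blue,line width=1.2pt] (x) .. controls (0.4,-1.6) and (2,-1.6) .. (c);
  \draw[blue,line width=1.2pt] (y) .. controls (9.6,-1.6) and (8,-1.6) .. (c);
  \draw[blue,line width=1.2pt] (z) .. controls (3,-1) and (4,-1.2) .. (c);
  \foreach \r in {1,2,3,4}{
    \fill (a\r) circle (2.6pt) node[above=2pt] {\(a_{\r}\)};
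    \fill (b\r) circle (2.6pt) node[below=2pt] {\(b_{\r}\)};
  }
  \fill (x) circle (2.6pt) node[left=2pt] {\(x\)};
  \fill (y) circle (2.6pt) node[right=2pt] {\(y\)};
  \fill (z) circle (2.6pt) node[above=2pt] {\(z\)};
  \fill (c) circle (2.6pt) node[below=1pt] {\(c\)};
\end{tikzpicture}
\caption{The path \(Z\) (thick), the arc \(A_1\) (dashed red) and the tree \(Y\) (blue) form a subdivision of \(K_4\) with branch vertices \(a_1\), \(a_2\), \(z\) and \(c\).}
\label{fig:ladder}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) have order \(n\), and take \(R\) and the pieces from Lemma~\ref{lem:pieces}. We regard \(R\) as a family of single edges.

\medskip\noindent
\textbf{Two partitions into ladders.}
Let \(H\) be a piece, and let \(v_1,\dots,v_h\) be its vertices in order along its cycle. For each \(d\in\{1,2\}\), partition \(E(H)\) into the classes
\[
M_{d,k}=\{v_iv_j\in E(H): i<j,\ \ i+dj\equiv k \!\!\pmod{dh}\},\qquad 1\le k\le dh.
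\]
Each class is a ladder. Indeed, an edge of \(M_{d,k}\) has either \(i+dj=k\), and then \(j<k\), or \(i+dj=k+dh\), and then \(i\ge k\). So the two kinds of edges have their ends on disjoint arcs of the cycle. Edges of the same kind are strictly nested, since \(j\) decreases as \(i\) increases. Listing the first kind from the inside out, and then the second kind from the outside in, gives a ladder.

No two edges of \(H\) share both their classes, because \(i+j\) and \(i+2j\) modulo \(h\) determine \(j\) and \(i\).

For each nonempty class, choose a subgraph of \(G\) whose edges in \(H\) are exactly those of the class: a single edge if the class has size one, and the subdivision from Lemma~\ref{lem:ladder} otherwise. Let \(\cK_d\) be the family chosen for the classes \(M_{d,k}\) of all the pieces. Then \(|\cK_1|\le 6n\) and \(|\cK_2|\le 12n\).

\medskip\noindent
\textbf{Covering the pieces.}
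The family \(R\cup\cK_1\) is a \(K_4\)-cover of \(G\) with at most \(10n\) members. As \(G\) was arbitrary, we may apply this conclusion to each piece \(H\), viewed as a graph in its own right. We obtain a \(K_4\)-cover of \(H\) by at most \(10|V(H)|\) subgraphs \emph{of \(H\)}. The union \(\cD\) of these covers has at most \(60n\) members.

\medskip\noindent
\textbf{The separating system.}
The family \(R\cup\cK_1\cup\cK_2\cup\cD\) has at most
\[
4n+6n+12n+60n=82n
\]
members. Let \(e\) and \(f\) be distinct edges of \(G\). If \(e\in R\), then \(e\) itself separates \(e\) from \(f\). Otherwise \(e\) lies in a piece \(H\). If \(f\notin E(H)\), then a member of the cover of \(H\) separates \(e\) from \(f\). If \(f\in E(H)\), then one of the two classes containing \(e\) avoids \(f\), and so does the member of \(\cK_1\cup\cK_2\) chosen for that class.
\end{proof}

Most of the constant is spent on \(\cD\), where one can use instead a theorem of J{\o}rgensen and Pyber.

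\begin{theorem}[\cite{JP}]\label{thm:JP}
Every graph of order \(h\ge2\) has a \(K_4\)-cover with at most \(2h-3\) members.
\end{theorem}

Covering each piece in this way gives \(|\cD|\le 12n\), and hence a \(K_4\)-separating system with at most \(22n+12n=34n\) members. This proves the first part of Theorem~\ref{thm:better}.

\section{Separating by cycles}\label{sec:cycles}

For the second part of Theorem~\ref{thm:better} we use Pyber's covering theorem.

\begin{theorem}[\cite{Pyber}]\label{thm:Pyber}
Every graph of order \(h\ge1\) has a \(K_3\)-cover with at most \(h-1\) members.
\end{theorem}

In the proof of Lemma~\ref{lem:ladder}, the path \(Z\) and the path from \(x\) to \(y\) in \(Y\) form a cycle that contains \(M\) and no other chord of \(C\). Use these cycles in place of the subdivisions in \(\cK_1\) and \(\cK_2\), and form \(\cD\) by applying Theorem~\ref{thm:Pyber} to each piece. The verification of separation is unchanged, and the system now consists of at most \(22n+6n=28n\) edges and cycles. This completes the proof of Theorem~\ref{thm:better}.

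\section{Conclusion}

Passing to distance layers at most doubles the number of vertices. In return, every cycle within the resulting graphs has a hub, and the nested chords used for paths serve equally well for cycles and for subdivisions of \(K_4\).

The proof of Lemma~\ref{lem:ladder} relies on the fact that any three leaves of a tree span a subdivided star. This fails for four leaves, so the argument does not extend directly to larger cliques. It would be interesting to find an equally short proof of the general theorem of~\cite{KPSTT}.

\end{document}
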